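\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bbs}{\mathbb S^{d-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\overline F}
\newcommand{\cF}{\mathcal F}
\newcommand{\vep}{\varepsilon}
\newcommand{\tm}{\mathsf m}
\newcommand{\std}{\stackrel{d}{\to}}
\newcommand{\stv}{\stackrel{v}{\to}}
\newcommand{\RV}{\ensuremath{(\mathbf{RV}_\alpha)}}
\newcommand{\DC}[1]{\ensuremath{(\mathbf{DC}_{#1})}}
\newcommand{\UC}{\ensuremath{(\mathbf{UC})}}

\begin{document}

\title[An optimal drift condition]{An optimal drift condition for stable limits and the cluster index of regularly varying Markov chains}
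\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikosch and Wintenberger obtained stable limits for functions of a Markov chain that are regularly varying with index $\alpha$, assuming a geometric drift condition of order $p>(\alpha-1)\vee0$. We show that it is enough for the size of the chain to be dominated by a multiplicative random walk that tends to zero. No moment condition and no geometric ergodicity are needed, nor symmetry when $\alpha=1$. For every other non-constant walk the theorem is false. The same condition yields the cluster index, the tail of a regeneration cycle and multivariate precise large deviations for all $\alpha>0$.
\end{abstract}

\maketitle

\section{Introduction}
Let $(\Phi_t)$ be a stationary Markov chain, let $f$ map its state space into $\R^d$, and put
\[
X_t=f(\Phi_t)\,,\qquad S_n=X_1+\cdots+X_n\,,\qquad \F(x)=\P(|X|>x)\,,
\]
where $X$ stands for $X_0$. Suppose that $(X_t)$ is regularly varying with index $\alpha>0$. If the $X_t$ are independent and $\alpha<2$, this alone gives an $\alpha$-stable limit for $S_n$; see \cite{R}. For dependent sequences one must also control the clusters of large values and the accumulation of moderate ones. The general theorems in \cite{DH,J,BJMW,MMW} take such control as a hypothesis.

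Mikosch and Wintenberger \cite{MW} derived it from a property of the transition kernel, a geometric drift condition \DC{p} for $|X_t|^p$ with $(\alpha-1)\vee0<p<\alpha$. Their main result, Theorem~4.1, describes the stable limit through the \emph{cluster index}
\begin{equation}\label{eq:b}
b(\theta)=\lim_{k\to\infty}\lim_{x\to\infty}
\frac{\P(\theta'S_{k+1}>x)-\P(\theta'S_k>x)}{\F(x)}\,,\qquad\theta\in\bbs\,.
\end{equation}
It requires symmetry if $\alpha=1$.

We determine how much drift is needed. Let $V_t$ measure the size of $\Phi_t$, for instance $V_t=1\vee|X_t|$. Suppose that outside a small set the ratio $V_{t+1}/V_t$ is conditionally stochastically dominated by a random variable $A\ge0$ with $\P(A=1)<1$, and let $(A_i)$ be iid copies of $A$. Theorems~\ref{main} and~\ref{sharp} show that
\begin{quote}
\emph{the stable limit theorem holds for all such chains if and only if $A_1\cdots A_n\to0$ a.s.}
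\end{quote}
Thus $\E\log A<0$ suffices, whatever the value of $\alpha$, and so does \DC{p} for an arbitrarily small $p>0$. The theorem includes the asymmetric case $\alpha=1$ and the case $\alpha=2$. If the products do not tend to zero, there is a geometrically ergodic chain with a finite positive cluster index whose sums have no non-degenerate limit under any normalization.

The reason that no moments are needed is simple. The drift is only used to show that a regeneration cycle which enters $\{2^j\le V<2^{j+1}\}$ visits this set at most a geometric number of times, uniformly in $j$. The probability of entering the set is bounded by stationarity. Adding up the levels gives all the moment bounds that are required.

The method also applies to precise large deviations,
\begin{equation}\label{eq:ldintro}
\frac{\P(\lambda_n^{-1}S_n\in\cdot)}{n\F(\lambda_n)}\stv\nu_\alpha\,;
\end{equation}
see \cite{N,HLMS} for independent and \cite{MW13,MW16,BMW} for dependent summands. Theorem~4.3 of \cite{MW} gives \eqref{eq:ldintro} for $\alpha\ne2$, $\lambda_n\ge n^{1/(\alpha\wedge2)+\vep}$ and $\log\lambda_n=o(n)$. For $\alpha>2$ it assumes \DC{p} for all $p<\alpha$, and an even function $b$ if $\alpha$ is an integer. Theorem~\ref{ldp} removes these restrictions and, for $\alpha\neq2$, covers the same sequences $(\lambda_n)$ as in the iid case.

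Section~\ref{sec:prel} contains the conditions and the regeneration scheme. In Section~\ref{sec:cluster} we obtain the cluster index and the tail of a cycle. The limit theorems and their converse are stated in Section~\ref{sec:lim}, and Section~\ref{sec:ex} gives examples. The proofs occupy Sections~\ref{sec:pmain}--\ref{sec:pldp}.

\section{Preliminaries}\label{sec:prel}
Throughout, $(\Phi_t)$ is an irreducible aperiodic chain on a standard Borel space, with kernel $P$ and stationary law $\pi$. The terminology is that of \cite{MT}. We write $\P$ for the stationary chain and $\P_y$, $\P_\omega$ for the chain started from a point $y$ or a law $\omega$. The letter $c$ denotes positive constants whose values may change.

\subsection{Regular variation}
We use the description of regular variation in Theorem~2.1 and Corollary~3.2 of Basrak and Segers \cite{BS}.

\smallskip\noindent
\emph{Condition} \RV: There are a sequence $\Theta=(\Theta_t)_{t\ge0}$ with $|\Theta_0|=1$, the \emph{spectral tail process}, and an independent variable $Y$ with $\P(Y>u)=u^{-\alpha}$, $u\ge1$, such that for all $k$ the law of $x^{-1}(X_0,\dots,X_k)$ given $|X_0|>x$ converges weakly to that of $Y(\Theta_0,\dots,\Theta_k)$ as $x\to\infty$.
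\smallskip

Then $\F$ is regularly varying with index $-\alpha$, and we use Karamata's theorem and Potter's bounds \cite{BGT} freely. For measures on $\R^d\setminus\{0\}$, the symbol $\stv$ means convergence of the integrals of all bounded Lipschitz functions that vanish near the origin. It implies convergence on continuity sets bounded away from zero, and hence the vague convergence used in \cite{MW}.

\subsection{The drift condition}
Call a measurable function $V\ge1$ on the state space a \emph{size function} if, with $V_t=V(\Phi_t)$,
\begin{enumerate}
\item[(V1)] $|f|\le V$ and $\P(V_0>x)\le c\,\F(x)$ for $x>0$;
\item[(V2)] the sets $\{V\le M\}$, $M\ge1$, are small;
\item[(V3)] $\sup_y\P_y(V_1>sV(y))\to0$ as $s\to\infty$.
\end{enumerate}

\noindent
\emph{Condition} \DC{0}: There are a size function $V$, an integer $m\ge1$, a constant $M\ge1$ and iid variables $A,A_1,A_2,\ldots\ge0$ such that
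\begin{equation}\label{eq:dom}
\P_y\big(V_m>M\vee sV(y)\big)\le\P(A>s)\qquad\text{for } s>0\,,\ V(y)>M\,,
\end{equation}
and $\Pi_n=A_1\cdots A_n\to0$ a.s.
\smallskip

The proofs only use the following uniform contraction in probability.

\smallskip\noindent
\emph{Condition} \UC: There are a size function $V$ and $M\ge1$ such that, with $\sigma=\inf\{t\ge0:V_t\le M\}$,
\[
\eta(k)=\sup_y\P_y\big(V_t>V(y)/2\text{ for some }t\in[k,\sigma)\big)\to0\,,\qquad k\to\infty\,.
\]
Both conditions survive the subtraction of a constant from $f$, since $V$ and $M$ may be multiplied by a common factor.

The condition of \cite{MW} reads as follows.

\smallskip\noindent
\emph{Condition} \DC{p}, $p>0$: There are $\beta\in(0,1)$ and a function $W$ with $c^{-1}|z|^p\le W(z)\le c|z|^p$ such that $\E_yW(X_1)\le\beta W(f(y))+c$ for all $y$. The sets $\{|f|\le M\}$ are small.
\smallskip

The last sentence expresses the standing convention of \cite[Section~2.2]{MW} that the additive constant is needed only on a small set. That set is then reached in a tight time from $\{|f|\le M\}$, so $\{|f|\le M\}$ is petite, and it is small by aperiodicity \cite[Theorem~5.5.7]{MT}.

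\begin{lemma}\label{lem:imp}
Assume \RV. For every $p>0$ we have $\DC{p}\Rightarrow\DC{0}\Rightarrow\UC$.
\end{lemma}
\begin{proof}
The first implication is an observation of Kendall \cite{K}. Take $V=1\vee|f|$. Iteration of \DC{p} gives $\E_yV_m^p\le c\beta^mV(y)^p+c$, and (V3) follows with $m=1$. For $V(y)>M$, Markov's inequality gives \eqref{eq:dom} with $\P(A>s)=1\wedge\gamma s^{-p}$, where $\gamma=c\beta^m+cM^{-p}$. Then $\E\log A=(1+\log\gamma)/p<0$ for large $m$ and $M$.

Now assume \DC{0} and fix $0\le i<m$. Put $B_j=V_{i+jm}/V_{i+(j-1)m}$ if numerator and denominator exceed $M$, and $B_j=0$ otherwise. Given the chain up to time $i+(j-1)m$, the variable $B_j$ is stochastically smaller than $A$. By quantile coupling we may assume $B_j\le A_j$ for all $j$. Then $V_{i+jm}\le V_i\Pi_j$ if $i+jm<\sigma$. Hence, for every $L>0$,
\[
\eta(k)\le\sup_y\P_y\Big(\max_{i<m}V_i>LV(y)\Big)+m\,\P\Big(\sup_{j\ge k/m-1}\Pi_j>\frac1{2L}\Big)\,.
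\]
Let $k\to\infty$ and then $L\to\infty$, using (V3) repeatedly.
\end{proof}

\subsection{Regeneration}
Assume \RV\ and \UC, and put $C=\{V\le M\}$. We use Nummelin's splitting in its $m_0$-step form; see \cite{Nu} and \cite[Section~VII.3]{A}. There are $m_0\ge1$, $\delta>0$ and a probability $\omega$ with $P^{m_0}(y,\cdot)\ge\delta\omega$ for $y\in C$. After decreasing $\delta$ we may assume that $\omega$ is carried by a set $\{V\le M_1\}$. Let $r(y,\cdot)\le1$ be a jointly measurable density of $\delta\omega$ with respect to $P^{m_0}(y,\cdot)$. Let $(U_t)$ be iid uniform variables independent of the chain, and let $(\cF_t)$ be the filtration of $(\Phi_t,U_t)_{t\ge0}$.

A \emph{trial} of duration $m_0$ begins at each time $s\ge0$ at which $\Phi_s\in C$ and all earlier trials have ended. It succeeds if $U_{s+m_0}\le r(\Phi_s,\Phi_{s+m_0})$. Thus $\P(\text{success},\Phi_{s+m_0}\in\cdot\mid\cF_s)=\delta\omega$. Let $\tau=\rho_0<\rho_1<\cdots$ be the end points of the successful trials. They are stopping times. The process from $\rho_i$ on has law $\P_\omega$ and is independent of $\rho_0,\dots,\rho_i$ and of the path before $\rho_{i-1}$. With $\rho_{-1}=0$, put
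\[
S(i)=\sum_{\rho_{i-1}\le t<\rho_i}X_t\,,\qquad Z_i=\sum_{\rho_{i-1}\le t<\rho_i}V_t\,,\qquad \mu=\E_\omega\tau\,.
\]
Under any initial law the cycles with $i\ge1$ are stationary and $1$-dependent, and their lengths are iid. Under $\P_\omega$ this includes $i=0$.

If the chain has an atom of positive stationary mass, one may instead let $\rho_i-1$ be the successive visits to the atom and $\omega$ the transition law from it. This \emph{atomic scheme} gives the iid cycles of \cite{MW}. All results below hold for both schemes.

\begin{lemma}\label{lem:esc}
Under any initial law, $\tau<\infty$ a.s. For all $\vep,\eta>0$ there is $k$ such that, for any initial law and any stopping time $s$, on $\{s<\tau\}$,
\begin{equation}\label{eq:esc}
\P\big(V_t>\vep V_s\text{ for some }t\in[s+k,\tau)\mid\cF_s\big)\le\eta\,.
\end{equation}
Moreover, let $W=Z_1$ or $W=\sum_{\tau\le t<\tau+k}V_t$ with $k$ fixed. Then, uniformly over functions $B\ge0$ of $(\Phi_t)_{0\le t<\tau}$,
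\begin{equation}\label{eq:edge}
\E_\omega[B;\,W>x]\le o(1)\,\E_\omega B\,,\qquad x\to\infty\,.
\end{equation}
\end{lemma}
\begin{proof}
Applying \UC\ at the times $0,k,\dots,(j-1)k$ gives
\begin{equation}\label{eq:iter}
\P_y\big(V_t>2^{-j}V(y)\text{ for some }t\in[jk,\sigma)\big)\le j\eta(k)\,.
\end{equation}
Since $V\ge1$, it follows that $\sigma$ is tight, uniformly over starting points in $\{V\le L\}$, for each $L$.

Suppose that $s<\tau$ and $V_s\le L$. A trial in progress at time $s$ ends within $m_0$ steps, and $V$ is then tight by (V3). So a new trial begins after a tight time, and it succeeds with probability $\delta$. If it fails, the argument can be repeated. Using (V3) once more, we obtain:
\begin{equation}\label{eq:tight}
\text{given $\cF_s$, both $\tau-s$ and $\max_{s\le t<\tau}V_t$ are uniformly tight on $\{s<\tau,V_s\le L\}$.}
\end{equation}
This also holds in the atomic scheme, because from the small set $C$ the atom is reached within a fixed time with probability bounded below. In particular $\tau<\infty$ a.s.

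By \eqref{eq:tight} there is $L'$ such that, between the first visit to $C$ from time $s$ on and $\tau$, the level $L'$ is exceeded with conditional probability at most $\eta/2$. If $\vep V_s\ge L'$, this and \eqref{eq:iter} prove \eqref{eq:esc}. If $\vep V_s<L'$, use the tightness of $\tau-s$.

In the atomic scheme \eqref{eq:edge} follows from independence. Otherwise $V_\tau\le M_1$, so $W$ is uniformly tight given $\cF_\tau$, by \eqref{eq:tight} and (V3).
\end{proof}

Let $N_j$ be the number of $t\in[0,\tau)$ with $2^j\le V_t<2^{j+1}$.

\begin{lemma}\label{lem:occ}
There is $k_0$ such that, under any initial law,
\begin{equation}\label{eq:geo}
\P(N_j>ik_0)\le2^{-i}\,\P(N_j>0)\,,\qquad i,j\ge0\,.
\end{equation}
We have $\mu<\infty$ and, for measurable $G\ge0$,
\begin{equation}\label{eq:kac}
\E_\omega\sum_{0\le t<\tau}G(\Phi_t,\Phi_{t+1},\dots)=\mu\,\E G(\Phi_0,\Phi_1,\dots)\,.
\end{equation}
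Finally, $\P(\tau>n)+\P_\omega(\tau>n)\le c\,e^{-\sqrt n/c}$.
\end{lemma}
\begin{proof}
Take $k_0$ from \eqref{eq:esc} with $\vep=\eta=1/2$. Apply that bound at the $(ik_0+1)$th visit to level $j$. It gives $\P(N_j>(i+1)k_0)\le\frac12\P(N_j>ik_0)$, hence \eqref{eq:geo}.

The measure $\E_\omega\sum_{t<\tau}\one_{\{\Phi_t\in\cdot\}}$ is $\sigma$-finite by \eqref{eq:geo}. It is invariant because $\Phi_0$ and $\Phi_\tau$ both have law $\omega$. A recurrent irreducible chain has only one invariant measure up to a factor \cite[Theorem~10.0.1]{MT}. So the measure equals $\mu\pi$ with $\mu<\infty$, and \eqref{eq:kac} follows from the Markov property.

Lastly, $\P(\tau>n)\le n\P(V_0\ge2^J)+\sum_{j<J}\P(N_j\ge n/J)$. Choose $J=\lceil\sqrt n\rceil$, and note that $\omega\le\mu\pi$.
\end{proof}

\section{The cluster index}\label{sec:cluster}
Assume \RV\ and \UC. We study a block of times $[0,\zeta)$ at a high level $x$ in two regimes at once:
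\begin{enumerate}
\item[(C)] \emph{a cycle}: the law is $\P_\omega$, $\zeta=\tau$, $\ell=\mu$, and $x\to\infty$;
\item[(W)] \emph{a short window}: the law is $\P$, $\zeta=\ell=n\to\infty$, and $x=x_n$ satisfies $\log x/\log n\to\infty$.
\end{enumerate}
We write $\P_*,\E_*$ for either law, and all sums start at $t=0$. In both regimes $\E_*\sum_{t<\zeta}G(\Phi_t,\Phi_{t+1},\dots)=\ell\,\E G$, and $x$ may be replaced by a fixed multiple of $x$.

\begin{lemma}\label{lem:mom}
Let $q>2(\alpha\vee1)$. There is $c$, depending only on $q$ and the model, such that in both regimes, eventually,
\begin{equation}\label{eq:mom}
\P_*\Big(\sum_{t<\zeta}V_t>x\Big)\le\E_*\Big(\sum_{t<\zeta}\Big(\frac{V_t}x\wedge1\Big)\Big)^q\le c\,\ell\,\F(x)\,.
\end{equation}
If $D_{t,k}$ is the symmetric difference of $[t,\zeta)$ and $[t,t+k)$, then
\begin{equation}\label{eq:ac}
\lim_{k\to\infty}\limsup\frac1{\ell\F(x)}\,\E_*\sum_{t<\zeta}\one\{V_t>x,\ V_s>x\text{ for some }s\in D_{t,k}\}=0\,.
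\end{equation}
\end{lemma}
\begin{proof}
The first inequality in \eqref{eq:mom} is Markov's. In regime (C), \eqref{eq:geo} and \eqref{eq:kac} give
\begin{equation}\label{eq:Nq}
\E_*N_j^q\le c\,\P_*(N_j>0)\le c\,\E_*N_j\le c\,\ell\,\F(2^j)\,.
\end{equation}
By Minkowski's inequality, the $L^q$ norm of the sum in \eqref{eq:mom} is at most
\[
c\sum_{j\ge0}\Big(\frac{2^{j+1}}x\wedge1\Big)\big(\ell\F(2^j)\big)^{1/q}\le c\,\big(\ell\F(x)\big)^{1/q}\,.
\]
The last step uses Potter's bounds and $0<\alpha/q<1$.

In regime (W), the times in $[\tau,n)$ belong to the cycles $1,\dots,n$. So \eqref{eq:esc} and \eqref{eq:kac} give, for $V(y)\ge\sqrt x$,
\begin{equation}\label{eq:escW}
\P_y\big(V_t>\vep V(y)\text{ for some }t\in[k,n)\big)\le\eta+n\mu\,\P(V_0>\vep\sqrt x)=\eta+o(1)\,.
\end{equation}
Therefore the proofs of \eqref{eq:geo} and \eqref{eq:Nq} apply to the visits during $[0,n)$ to each level with $2^j\ge\sqrt x$. The lower levels add at most $2n/\sqrt x$ to the sum. This is $o(\F(x)^{1/q})$ because $q>2\alpha$. So \eqref{eq:mom} holds.

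In \eqref{eq:ac}, first consider $s\in[t+k,\zeta)$. The terms with $V_t>Lx$ contribute at most $cL^{-\alpha}$ to the upper limit. The other terms contribute at most $c\eta$ for large $k$, by \eqref{eq:esc} or \eqref{eq:escW} with $\vep=1/L$. Here $L$ and $\eta$ are arbitrary. The times $s\in[\zeta,t+k)$ are negligible for fixed $k$. In regime (C) this is \eqref{eq:edge}, and in regime (W) only $k$ values of $t$ are involved.
\end{proof}

From \eqref{eq:mom} and \eqref{eq:edge} we obtain
\begin{equation}\label{eq:tail}
\P(|S(1)|>x)\le c\,\F(x)\,,\qquad\P(|S(1)|>x,|S(2)|>x)=o(\F(x))\,.
\end{equation}
For a sequence $z=(z_t)_{t\ge0}$ write $\|z\|=\sum_t|z_t|$, and put
\[
T_0=\sum_{t\ge0}\Theta_t\,,\qquad T_1=\sum_{t\ge1}\Theta_t\,.
\]
Part (1) of the next theorem extends \cite[Theorem~3.2]{MW}, which assumes $p>\alpha-1$.

\begin{theorem}\label{cycle}
Assume \RV\ for some $\alpha>0$, and \UC.
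\begin{enumerate}
\item We have $\E\|\Theta\|^s<\infty$ for $0<s<\alpha$. The cluster index \eqref{eq:b} exists, is finite, and equals $b(\theta)=\E[(\theta'T_0)_+^\alpha-(\theta'T_1)_+^\alpha]$.
\item There is a measure $\nu_\alpha$ on $\R^d\setminus\{0\}$, homogeneous of order $-\alpha$, with
\begin{equation}\label{eq:cycle}
\frac{\P(x^{-1}S(1)\in\cdot)}{\F(x)}\stv\mu\,\nu_\alpha\,,\qquad x\to\infty\,.
\end{equation}
It satisfies $\nu_\alpha(\{z:\theta'z>1\})=b(\theta)$ and, for Lipschitz $h$ on $\bbs$,
\begin{equation}\label{eq:spec}
\int_{|z|>1}h\Big(\frac z{|z|}\Big)\nu_\alpha(dz)=\E\Big[|T_0|^\alpha h\Big(\frac{T_0}{|T_0|}\Big)-|T_1|^\alpha h\Big(\frac{T_1}{|T_1|}\Big)\Big]\,.
\end{equation}
In particular, $S(1)$ is regularly varying with index $\alpha$ if $b\not\equiv0$.
\end{enumerate}
\end{theorem}
Terms with $T_i=0$ are read as zero. Formula \eqref{eq:spec} determines $\nu_\alpha$ for every $\alpha$, integer or not.

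\begin{proof}[Proof of part (1)]
Let $N(x)=\#\{t<\tau:V_t>x\}$, so that $\E_\omega N(x)^q\le c\F(x)$ by \eqref{eq:mom}. Fix $k$ and $u\ge1$. By \eqref{eq:kac}, \eqref{eq:edge} and H\"older's inequality,
\begin{align*}
\mu\,\P\Big(|X_0|>x,\sum_{t<k}|X_t|>2ux\Big)&\le\E_\omega[N(x);Z_0>ux]+o(\F(x))\\
&\le c\,\F(x)^{1/q}\F(ux)^{1-1/q}+o(\F(x))\,.
\end{align*}
Let $x\to\infty$ and then $k\to\infty$. We get $\P(Y\|\Theta\|>2u)\le cu^{-\alpha(1-1/q)}$, and $q$ is arbitrarily large. This proves the moment bound. By \cite[Lemma~3.1]{MW}, which assumes only \RV, the inner limit in \eqref{eq:b} is
\begin{equation}\label{eq:bk}
\E\Big[\Big(\theta'\sum_{t=0}^k\Theta_t\Big)_+^\alpha-\Big(\theta'\sum_{t=1}^k\Theta_t\Big)_+^\alpha\Big]\,.
\end{equation}
The integrand is bounded in modulus by $c\|\Theta\|^{(\alpha-1)\vee0}$, so dominated convergence applies.
\end{proof}

For part (2) and for later use, let $\mathcal H$ be the class of real functions $H$ of summable sequences such that $H(z)=0$ for $\|z\|\le r$, with some $r>0$, and
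\[
H(0,z_0,z_1,\dots)=H(z_0,z_1,\dots)\,,\qquad|H(z)-H(\tilde z)|\le c\sum_t\big(|z_t-\tilde z_t|\wedge1\big)\,.
\]
Put $\Delta H(z)=H(z_0,z_1,\dots)-H(z_1,z_2,\dots)$ and
\[
\Lambda(H)=\int_0^\infty\E[\Delta H(u\Theta)]\,\alpha u^{-\alpha-1}du\,.
\]
The integral converges absolutely, because for $(\alpha-1)\vee0<s<\alpha$,
\begin{equation}\label{eq:domin}
|\Delta H(u\Theta)|\le c\,(u\wedge1)\one_{\{u\|\Theta\|>r\}}\le c\,(u\wedge1)\,u^s\|\Theta\|^s\,.
\end{equation}
We write $X_{[a,b)}=(X_a,\dots,X_{b-1},0,0,\dots)$. The telescoping in the next proof is a familiar device; see \cite{J,BJMW,MW16}.

\begin{proposition}\label{prop:H}
In both regimes, $\E_*H(x^{-1}X_{[0,\zeta)})/(\ell\F(x))\to\Lambda(H)$ for all $H\in\mathcal H$.
\end{proposition}
\begin{proof}
Let $H^\vep(z)=H((z_t\one_{\{|z_t|>\vep\}})_t)$. Then
\[
|H-H^\vep|(x^{-1}X_{[0,\zeta)})\le c\,\vep\sum_{t<\zeta}\Big(\frac{V_t}{\vep x}\wedge1\Big)\;\one\Big\{\sum_{t<\zeta}V_t>rx\Big\}\,.
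\]
By H\"older's inequality and \eqref{eq:mom}, the mean of this is eventually at most $c\,\vep^{1-\alpha/q}\ell\F(x)$. Next,
\[
H^\vep(x^{-1}X_{[0,\zeta)})=\sum_{t<\zeta}\Delta H^\vep(x^{-1}X_{[t,\zeta)})\,,\qquad|\Delta H^\vep(z)|\le c\,\one_{\{|z_0|>\vep\}}\,.
\]
Replacing $[t,\zeta)$ by $[t,t+k)$ changes the $t$th term only if $V_t>\vep x$ and $V_s>\vep x$ for some $s\in D_{t,k}$. By \eqref{eq:ac} the resulting error is negligible as $k\to\infty$. After the replacement, the mean divided by $\ell\F(x)$ is
\[
\frac{\E\,\Delta H^\vep(x^{-1}X_{[0,k)})}{\F(x)}\to\int_0^\infty\E[\Delta H^\vep(u\Theta_{[0,k)})]\,\alpha u^{-\alpha-1}du\,.
\]
Here we used \RV\ at the level $\vep x$. The discontinuities of $\Delta H^\vep$ do not matter since $\P(Y|\Theta_t|=1)=0$. The bound \eqref{eq:domin} holds for the last integrand, uniformly in $k$ and $\vep$. Let $k\to\infty$ and then $\vep\to0$.
\end{proof}

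\begin{proof}[Proof of Theorem~\ref{cycle}, part (2)]
If $g$ is bounded, Lipschitz and zero near the origin, then $H_g(z)=g(\sum_tz_t)$ belongs to $\mathcal H$. So $\E g(S(1)/x)/\F(x)\to\mu\Lambda(H_g)$. By \eqref{eq:tail} the measures in \eqref{eq:cycle} are bounded and tight outside each neighbourhood of zero. Hence they converge, and the limit $\mu\nu_\alpha$ satisfies
\begin{equation}\label{eq:nu}
\int g\,d\nu_\alpha=\Lambda(H_g)=\E\int_0^\infty\big(g(uT_0)-g(uT_1)\big)\,\alpha u^{-\alpha-1}du\,.
\end{equation}
This shows homogeneity. Let $\psi(s)=(s-1)_+\wedge1$. Take $g(z)=\psi(\theta'z)$, and then $g(z)=\psi(|z|)h(z/|z|)$. Integrating out the radial variable on both sides gives the two remaining formulas.
\end{proof}

\section{Limit theory for functions of regenerative Markov chains}\label{sec:lim}
We use the notation
\[
v(x)=\E(|X|\wedge x)^2\,,\qquad
c_n(x)=\begin{cases}n\,\E[X;|X|\le x]&\text{if }\alpha=1\,,\\0&\text{otherwise.}\end{cases}
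\]

\subsection{Stable limit theory}
\begin{theorem}\label{main}
Assume \RV, with $\E X=0$ if $\alpha>1$. Assume \DC{0}, or \DC{p} for some $p>0$, or only \UC. Then the following hold for every initial law of the chain.
\begin{enumerate}
\item Let $\alpha<2$ and $n\F(a_n)\to1$. Then $a_n^{-1}(S_n-c_n(a_n))\std\xi_\alpha$, an $\alpha$-stable vector with
\[
\log\E e^{iu'\xi_\alpha}=iu'\gamma_\alpha+\int\big(e^{iu'z}-1-iu'z\,\chi_\alpha(z)\big)\nu_\alpha(dz)\,,\qquad u\in\R^d\,.
\]
Here $\chi_\alpha=0$ for $\alpha<1$, $\chi_1(z)=\one_{\{|z|\le1\}}$, and $\chi_\alpha=1$ for $\alpha>1$. Further, $\gamma_\alpha=0$ for $\alpha\ne1$ and
\[
\gamma_1=-\E\big[T_0\log|T_0|-T_1\log|T_1|\big]\,.
\]
\item Let $\alpha=2$, $\E|X|^2=\infty$, $d_n\to\infty$ and $nv(d_n)\sim d_n^2$. Then $d_n^{-1}S_n\std\mathcal N(0,\Sigma)$, where $\theta'\Sigma\theta=b(\theta)+b(-\theta)$ for $\theta\in\bbs$.
\item If $\E|X|^2<\infty$, then $n^{-1/2}S_n$ has a centered Gaussian limit.
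\end{enumerate}
The limits may be degenerate.
\end{theorem}
Since $\nu_\alpha(\{\theta'z>1\})=b(\theta)$, for $\alpha\ne1$ the law of $\xi_\alpha$ is the one in \cite[Theorem~4.1]{MW}. The next result shows that the requirement $\Pi_n\to0$ cannot be weakened.

\begin{theorem}\label{sharp}
Let $A\ge0$ satisfy $\P(A=1)<1$, and suppose that $\Pi_n$ does not tend to zero a.s. For every $\alpha>0$ there are a geometrically ergodic chain with an atom, a real function $f$ and a size function $V\le c\,(1\vee|f|)$ with the following properties.
\begin{enumerate}
\item The bound \eqref{eq:dom} holds with $m=M=1$.
\item The sequence $(X_t)$ is symmetric and satisfies \RV. Almost surely $\Theta_t=0$ for all large $t$. The cluster index exists, and $0<b(\pm1)<\infty$.
\item In the atomic scheme, $\P(|S(1)|>x)$ is not regularly varying.
\item If $\alpha<2$, there are no constants $d_n>0$ and $e_n$ for which $(S_n-e_n)/d_n$ has a non-degenerate limit law.
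\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:foster}
One might expect Foster's condition $\E_y\log V_1\le\log V(y)-1$, for $V(y)>M$, to be the right version of \DC{p} at $p=0$. It is not sufficient: there is a chain that satisfies it and has properties (2)--(4). See the end of Section~\ref{sec:psharp}.
\end{remark}

\subsection*{A discussion of related stable limit results}
For $\alpha\ge1$, the point process method of Davis and Hsing \cite{DH} assumes that the small values are negligible. The characteristic function method of \cite{BJMW} assumes a summed anti-clustering condition instead. Recent versions of the latter, for $\alpha\ne1$, are due to Matsui, Mikosch and Wintenberger \cite{MMW} and to Frederiksen, Matsui and Pedersen \cite{FMP}. These results are not restricted to Markov chains, and they leave open which kernels satisfy their hypotheses. A logarithmic shift like $\gamma_1$ appears in Basrak, Planini\'c and Soulier \cite{BPS}, under assumptions on the small values and on a moment of the cluster.

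Kulik, Soulier and Wintenberger \cite{KSW} use a geometric drift condition of any order $p<\alpha$ to study tail array sums. Those sums involve only the large observations, whereas the difficulty with $S_n$ lies in the moderate ones. Condition \UC\ is a uniform relative of a condition that Resnick and Zeber \cite{RZ} use for cycle maxima. For the scalar affine recursion, the tail of a cycle sum is studied by Chen, Rhee and Zwart \cite{CRZ}.

The optimality in Theorem~\ref{sharp} concerns the class of all chains dominated by $A$. We do not claim that \DC{0} is necessary for an individual chain. We also keep irreducibility, so the extension to non-irreducible chains outlined in \cite[Section~6]{MW} is not covered.

\subsection{Precise large deviations}
\begin{theorem}\label{ldp}
Let $\alpha>0$, and let the stationary chain satisfy the assumptions of Theorem~\ref{main}. If
\begin{equation}\label{eq:range}
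n\F(\lambda_n)\to0\qquad\text{and}\qquad\frac{n\,v(\lambda_n)}{\lambda_n^2}\log\big(n\F(\lambda_n)\big)\to0\,,
\end{equation}
then
\[
\frac{\P\big(\lambda_n^{-1}(S_n-c_n(\lambda_n))\in\cdot\big)}{n\F(\lambda_n)}\stv\nu_\alpha\,.
\]
\end{theorem}

\begin{remark}
There is no upper bound on $\lambda_n$. For $\alpha<2$, \eqref{eq:range} just says $\lambda_n/a_n\to\infty$. For $\alpha>2$ it says $\lambda_n/\sqrt{n\log n}\to\infty$. Since sets arbitrarily close to the origin are allowed, neither range can be enlarged even for iid summands; see \cite{N} for $\alpha>2$. For $\alpha=2$, \eqref{eq:range} includes all $\lambda_n\ge n^{1/2+\vep}$, and we make no claim of optimality.
\end{remark}

\section{Examples}\label{sec:ex}
\subsection{Iterated random maps}
Let $X_t=\Psi_t(X_{t-1})$ for iid random maps of $\R^d$ with $|\Psi_t(y)|\le L_t|y|+B_t$. Suppose that $\E\log^+(L_1+B_1)<\infty$ and $\E\log L_1<0$. With $V=1\vee|y|$ we have (V3), and \eqref{eq:dom} holds with $m=1$ and $A=L_1+B_1/M$. For large $M$, $\E\log A<0$. So Theorems~\ref{cycle}, \ref{main} and~\ref{ldp} apply to any regularly varying, irreducible and aperiodic stationary solution for which bounded sets are small. No power moment of $L_1$ or $B_1$ has to be checked.

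\subsection{A chain that is not geometrically ergodic}
Put $p(r)=1/\log r$. From a state $o$, where $X=1$, the chain stays put with probability $1/2$. Otherwise it draws $R$ with density proportional to $(1-p(r))r^{-\alpha-1}$, $r>e^2$. It then runs through the values $R,R/2,R/4,\dots$ until it reaches $[2,4)$. From there it repeats the same descent with probability $p(R)$, and otherwise returns to $o$.

The expected number of descents from $dr$ per cycle is $cr^{-\alpha-1}dr$. So \RV\ holds with $\Theta_t=2^{-t}$. The current value is a size function: (V2) holds since $p\le1/2$, and (V3) since $p(r)\to0$. Condition \DC{0} holds with $A=1/2$ and $M=4$. Our theorems apply, after centering if $\alpha>1$, with $b(1)=2^\alpha-1$, $b(-1)=0$ and $\gamma_1=-2\log2$.

On the other hand, $p(r)e^{\kappa\lfloor\log_2r\rfloor}>1$ for each $\kappa>0$ and all large $r$. Hence the return time to $o$ has no exponential moment, and the chain is not geometrically ergodic.

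\subsection{The spectral measure of a cycle}
Let $X_t=(W_t,W_{t-1})'$, where the $W_t$ are iid positive integers, regularly varying with index $\alpha<1$. Then \DC{p} holds for $p<\alpha$ with the function $|z_1|^p+\frac12|z_2|^p$. In terms of the unit vectors, $\Theta$ equals $(e_1,e_2,0,\dots)$ or $(e_2,0,\dots)$ with equal probabilities. By \eqref{eq:spec} the spectral measure of $S(1)$ is the point mass at $(e_1+e_2)/\sqrt2$, while $\Theta_0$ lies on the axes. Part (2) of Theorem~4.1 in the arXiv version of \cite{MW} gives this measure a density with respect to the law of $\Theta_0$. That expression should be replaced by the normalized version of \eqref{eq:spec}.

\section{Proof of Theorem~\ref{main}}\label{sec:pmain}
By Lemma~\ref{lem:imp} we may assume \UC. From now on we shift time by one, so that $S_n=X_0+\cdots+X_{n-1}$. Put
\[
k_n=\lfloor n/\mu\rfloor\,,\qquad K_n=\#\{i\ge1:\rho_i\le n\}\,,\qquad\tm(x)=\E[S(1);|S(1)|\le x]\,.
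\]

\subsection{The centering}
We claim that, for $\alpha<2$ and $x\to\infty$,
\begin{equation}\label{eq:cen}
\frac{\tm(x)-\mu c_1(x)}{\mu x\F(x)}\to\gamma_\alpha+\int z\big(\one_{\{|z|\le1\}}-\chi_\alpha(z)\big)\nu_\alpha(dz)\,.
\end{equation}
For $\alpha<1$ this follows from \eqref{eq:cycle}, with uniform integrability supplied by \eqref{eq:tail} and Karamata's theorem. For $\alpha>1$ we have $\E S(1)=\mu\E X=0$, so $\tm(x)=-\E[S(1);|S(1)|>x]$ and the same argument works. It also shows that $\tm(x)=O(x\F(x))$ for $\alpha\ge2$.

Let $\alpha=1$ and $h(z)=z/(1\vee|z|)$. The coordinates of $H(z)=h(\sum_tz_t)-\sum_th(z_t)$ belong to $\mathcal H$. By \eqref{eq:kac},
\begin{multline*}
\E_\omega H(x^{-1}X_{[0,\tau)})=\frac{\tm(x)-\mu c_1(x)}x\\
+\E\Big[\frac{S(1)}{|S(1)|};|S(1)|>x\Big]-\mu\,\E\Big[\frac X{|X|};|X|>x\Big]\,.
\end{multline*}
After division by $\mu\F(x)$, the second line tends to $\E[T_0-T_1]-\E\Theta_0=0$ by \eqref{eq:spec}. The left side tends to $\Lambda(H)$ by Proposition~\ref{prop:H}. For $\vep|z|\le1$,
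\[
\int_\vep^\infty h(uz)u^{-2}du=z(1-\log\vep-\log|z|)\,.
\]
Since $T_0-T_1=\Theta_0$ and $|\Theta_0|=1$, this gives $\Lambda(H)=\gamma_1$. So $\gamma_1$ is well defined and \eqref{eq:cen} holds.

For $\alpha=1$, $|c_1(x)|$ is bounded by the slowly varying function $\E(|X|\wedge x)$. Thus for every $\alpha$,
\begin{equation}\label{eq:mb}
\tm(x)-\mu c_1(x)=O(x\F(x))\,,\qquad\tm(x)=O\big(x\F(x)^{3/4}\big)\,.
\end{equation}

\subsection{Reduction to a fixed number of cycles}\label{sec:red}
Put $d_n=a_n$ in part (1) and $d_n=\sqrt n$ in part (3). In all three parts $nv(d_n)=O(d_n^2)$, and hence $n\F(d_n)=O(1)$. We show that
\begin{equation}\label{eq:red}
S_n=\sum_{i=1}^{k_n}S(i)+o_P(d_n)\,.
\end{equation}
On $\{\tau\le n\}$ we have $|S_n-\sum_{i=1}^{K_n}S(i)|\le Z_0+Z_{K_n+1}$. The variable $Z_0$ is finite. Summing over the possible values of $\rho_{K_n}$ shows that $\{\tau\le n,Z_{K_n+1}>x\}$ has probability at most $\E_\omega[\tau;Z_0>x]$. So these two terms are tight.

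The cycle lengths are iid with finite variance, so $|K_n-k_n|\le n^{2/3}$ with probability tending to one. Consider the indices $i$ within $n^{2/3}$ of $k_n$. By \eqref{eq:tail}, the probability that $|S(i)|>d_n$ for one of them is $O(n^{-1/3})$. By \eqref{eq:mb}, $n^{2/3}\tm(d_n)=o(d_n)$. The centered variables $S(i)\one_{\{|S(i)|\le d_n\}}-\tm(d_n)$ have total variance $O(n^{2/3}v(d_n))=o(d_n^2)$. Kolmogorov's inequality, applied separately to even and odd $i$, now gives \eqref{eq:red}.

Part (3) follows from \eqref{eq:red} and the central limit theorem for stationary $1$-dependent sequences with finite variance, since $\E|S(1)|^2<\infty$ by \eqref{eq:tail}.

\subsection{Reduction to independent cycles}
Now let $\E|X|^2=\infty$, so that $v(x)=\int_0^x2s\F(s)ds\to\infty$. Integrating \eqref{eq:tail} gives
\[
\E(|S(1)|\wedge x)^2\le c\,v(x)\,,\qquad\E(|S(1)|\wedge|S(i)|\wedge x)^2=o(v(x))\,,\quad i=2,3\,,
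\]
where for $i=3$ we use independence. Fix $u\in\R^d$ and let $w_i=e^{iu'S(i)/d_n}-1$. The identity $ab=(a\wedge b)(a\vee b)$ and the Cauchy--Schwarz inequality yield
\[
\epsilon_n=\E|w_1w_2|+(\E|w_1|)^2=o\big(v(d_n)/d_n^2\big)=o(1/n)\,.
\]
Put $\varphi_j=\E\prod_{i=1}^j(1+w_i)$. By $1$-dependence,
\[
\varphi_j-\varphi_{j-1}=\varphi_{j-2}\,\E w_1+\E\Big[w_{j-1}w_j\prod_{i=1}^{j-2}(1+w_i)\Big]\,.
\]
Also $|\varphi_{j-1}-\varphi_{j-2}|\le\E|w_1|$. Thus $|\varphi_j-\varphi_1\varphi_{j-1}|\le\epsilon_n$, and $|\varphi_{k_n}-\varphi_1^{k_n}|\le n\epsilon_n\to0$. We may therefore take the $S(i)$ in \eqref{eq:red} to be iid.

\subsection{Proof of parts (1) and (2)}
For $\alpha<2$, \eqref{eq:cycle} gives $k_n\P(a_n^{-1}S(1)\in\cdot)\stv\nu_\alpha$. By \eqref{eq:tail},
\[
\limsup_{n\to\infty}k_na_n^{-2}\,\E\big[|S(1)|^2;|S(1)|\le\vep a_n\big]\le c\,\vep^{2-\alpha}\,.
\]
These are the classical conditions \cite{R} under which $a_n^{-1}\sum_{i=1}^{k_n}(S(i)-\tm(a_n))$ converges to the law with exponent $\int(e^{iu'z}-1-iu'z\one_{\{|z|\le1\}})\nu_\alpha(dz)$. Moreover $(k_n\tm(a_n)-c_n(a_n))/a_n$ tends to the right side of \eqref{eq:cen}. This proves part (1).

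For $\alpha=2$, Karamata's theorem gives $x^2\F(x)=o(v(x))$, so $n\F(d_n)\to0$. Hence $k_n\P(|S(1)|>\vep d_n)\to0$ for all $\vep>0$, and $k_n\tm(d_n)/d_n\to0$. By Theorem~\ref{cycle},
\[
\E(|\theta'S(1)|\wedge x)^2=\int_0^x2s\,\P(|\theta'S(1)|>s)\,ds=\mu\big(b(\theta)+b(-\theta)+o(1)\big)v(x)\,.
\]
The normal convergence criterion for iid arrays and the Cram\'er--Wold device give part (2).\qed

\section{Proof of Theorem~\ref{sharp}}\label{sec:psharp}
The assumptions force $A>0$ a.s. The random walk $\log\Pi_n$ is not identically zero and does not drift to $-\infty$. Therefore $\limsup\Pi_n=\infty$ a.s.; see \cite[Section~XII.2]{F}. We use this to let the chain return to a high value after a delay too long to be seen by the tail process. The second visit cancels the first.

\subsection{The construction}
Let $T=\min\{n:\Pi_n\ge2\}$ and call $(1,\Pi_1,\dots,\Pi_{T-1})$ a \emph{climb}. Take iid climbs and multiply the $i$th by $2^{-i}$. List them in the order $\dots,3,2,1$ and append the entry $1$, the \emph{summit}. This gives an \emph{infinite ascent} $(G_t)_{t\le0}$ with $G_0=1$. Its last $K$ climbs and the summit form a \emph{$K$-ascent}. By Lemma~\ref{lem:climb}, $\sum_tG_t^s$ has all moments for every $s>0$.

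Let $J(r)=2$ on $\bigcup_j[16^j,4\cdot16^j)$, and $J(r)=1$ elsewhere. The chain has a state $o$ with $V=1$ and $f=0$, at which it stays with probability $1/2$. Otherwise it begins an excursion. It draws a fair sign $\varsigma$ and a level $R$ with density proportional to
\[
r^{-\alpha-1}/J(r)\,,\qquad r>100\,.
\]
Given $R=r$, the values $V_t$ run through $J(r)$ independent $K(r)$-ascents multiplied by $r$, and then the chain returns to $o$. Each step uses a fresh copy of $A$: in a climb that began at the value $a$, the value $V_t$ is followed by $(AV_t)\wedge2a$, and the climb ends when $2a$ is reached. The excursion is \emph{aborted}, by a step to $o$, in each of these cases:
\begin{itemize}
\item the next value would be smaller than $\sqrt r$;
\item the duration of the excursion would exceed $\log r$;
\item at the step from the first summit to the second ascent, a fresh copy of $A$ is smaller than $2^{-K(r)}$.
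\end{itemize}
For fixed $K$ the probability of an abort tends to zero as $r\to\infty$. So we can choose $K(r)\to\infty$ so slowly that this remains true and $2\le2^{K(r)}\le\sqrt r$. The state records $R$, $\varsigma$ and the history of the current excursion.

Fix a small $\delta\in(0,1)$. Put $|X_t|=V_t$ at a summit and $|X_t|=\delta V_t$ at the other times of an excursion. Give $X_t$ the sign $\varsigma$ in the first ascent and $-\varsigma$ in the second. Then $(X_t)$ is symmetric.

Away from $o$ we have $V_{t+1}\le1\vee AV_t$, which is property (1) and gives (V3). The return time to $o$ is at most $1+\log R$, so it has an exponential moment. Hence the chain is geometrically ergodic \cite[Theorem~15.0.1]{MT}. If $1<V\le L$, then $R\le L^2$, and $o$ is reached within $1+2\log L$ steps. Since the chain can wait at $o$, (V2) holds. Property (V1) will follow from $\delta V\le1\vee|f|\le V$ and regular variation.

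\subsection{Proof of property (2)}
Put $Q_t=\varsigma\delta G_t$ for $t<0$, $Q_0=\varsigma$, and $Q_t=0$ for $t>0$. Let $g(z_0,\dots,z_k)$ be bounded and continuous, and zero for $|z_0|\le\vep$. The cycle formula \eqref{eq:kac} holds for any positive recurrent atom. With $r=xu$ it gives
\[
x^\alpha\,\E g(x^{-1}X_{[0,k]})=c\int_{100/x}^\infty\frac1{J(xu)}\,\E\Big[\sum_tg(x^{-1}X_{[t,t+k]})\,\Big|\,R=xu\Big]u^{-\alpha-1}du\,,
\]
where $t$ runs over the excursion.

Realize the ascents as final parts of two independent infinite ascents. For fixed $u$, only finitely many $t$ have $u|Q_t|>\vep$. The probability of an abort tends to zero. The $k$ values after a summit are $o_P(x)$: they are either at most $2^{k-K(xu)}xu$, or they come from a chain restarted at $o$. So each of the $J(xu)$ ascents contributes $\E\sum_tg(uQ_{[t,t+k]})+o(1)$. Each contribution is bounded by $c\,\E\#\{t:u|Q_t|>\vep\}$. The integral of this bound against $u^{-\alpha-1}du$ is finite, since $\E\sum_t|Q_t|^\alpha<\infty$. Thus $J$ cancels, and
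\[
x^\alpha\,\E g(x^{-1}X_{[0,k]})\to c\int_0^\infty\E\sum_tg(uQ_{[t,t+k]})\,u^{-\alpha-1}du\,.
\]
It follows that $\F(x)\sim cx^{-\alpha}$, and that \RV\ holds with
\[
\P(\Theta\in\cdot)=\frac{\E\sum_{t\le0}|Q_t|^\alpha\one\{(Q_{t+s}/|Q_t|)_{s\ge0}\in\cdot\}}{\E\sum_t|Q_t|^\alpha}\,.
\]
In particular $\Theta$ has finitely many non-zero entries, all of the same sign. We can pass to the limit in \eqref{eq:bk}, by bounded convergence if $\alpha\le1$ and by monotone convergence if $\alpha>1$. The sum over $t$ telescopes, and
\[
b(\pm1)=\frac{\E|\sum_tQ_t|^\alpha}{2\,\E\sum_t|Q_t|^\alpha}\in(0,\infty)\,.
\]

\subsection{Proof of properties (3) and (4)}
Let $W$ be the sum of all entries of the two infinite ascents. It is independent of $R$ and has all moments. So $\P(RW\ge x)\le cx^{-\alpha}$ for all $x>0$. By dominated convergence, after the substitution $r=xu$,
\[
\P(\text{abort},\,RW>x)=o(x^{-\alpha})\,.
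\]
A cycle without an excursion has sum zero. Otherwise $|S(1)|\le RW$. If there is no abort, then
\[
\big|S(1)-\varsigma R\,\one_{\{J(R)=1\}}\big|\le\delta RW\,,
\]
because two summits cancel.

Let $x=16^j\to\infty$. The variable $R\one_{\{J(R)=1\}}$ never lies in $[x,4x)$, and it equals $R$ when $R\in[4x,16x)$. Hence, with constants $c',c''>0$ that do not depend on $\delta$,
\begin{align*}
\P(2x<|S(1)|\le3x)&\le(c'\delta^\alpha+o(1))\,x^{-\alpha}\,,\\
\P(|S(1)|>3x)&\ge(c''-c'\delta^\alpha-o(1))\,x^{-\alpha}\,.
\end{align*}
For small $\delta$, monotonicity shows that $x^\alpha\P(|S(1)|>x)$ is bounded above and away from zero for all large $x$. If this tail were regularly varying, its index would be $-\alpha$, and the ratio of the two displayed probabilities would tend to $(3/2)^\alpha-1$. This is false for small $\delta$, which proves (3).

Let $\alpha<2$. The $S(i)$ are iid and symmetric, so $\tm=0$. The argument of Section~\ref{sec:red} applies and gives \eqref{eq:red} with error $o_P(n^{1/\alpha})$. By the two-sided tail bound, $1-\E\cos(uS(1))$ is of exact order $|u|^\alpha$ as $u\to0$. So $n^{-1/\alpha}S_n$ is tight and all its limit points are non-degenerate.

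Suppose that $(S_n-e_n)/d_n$ has a non-degenerate limit. By convergence of types along subsequences, $d_n$ is of exact order $n^{1/\alpha}$. Then $(\sum_{i=1}^{k_n}S(i)-e_n)/d_n$ has the same limit. As $k_n$ takes all integer values, $S(1)$ belongs to a domain of attraction. Its tail is therefore regularly varying, or else all its moments of order less than $2$ are finite \cite[Section~XVII.5]{F}. Both are false. This proves (4).\qed

\smallskip
For Remark~\ref{rem:foster}, take $A=2$, and in addition abort with probability $4/\log r$ at each step. For fixed $K$ the probability of an abort still tends to zero, so the proof is unchanged. Since $V\ge\sqrt r$ during an excursion, $\E_y\log V_1-\log V(y)\le\log2-2<-1$ for $y\ne o$.

\section{Proof of Theorem~\ref{ldp}}\label{sec:pldp}
Write $x=\lambda_n$. Let $g$ be $1$-Lipschitz, with $|g|\le1$ and $g(z)=0$ for $|z|\le2r$. We must show that
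\begin{equation}\label{eq:goal}
\frac{\E g\big((S_n-c_n(x))/x\big)}{n\F(x)}\to\int g\,d\nu_\alpha\,.
\end{equation}
Passing to subsequences, we may assume that $\log x/\log n$ tends to infinity or is bounded.

\subsection{The case $\log x/\log n\to\infty$}
Proposition~\ref{prop:H} in regime (W) and \eqref{eq:nu} give \eqref{eq:goal} without the centering. The centering changes the numerator by at most $|c_n(x)/x|\,\P(|S_n|>rx)$ for large $n$. This is $o(n\F(x))$, by \eqref{eq:mom} and because $c_n(x)/x\to0$.

\subsection{The case $\log x=O(\log n)$}
Now $x$ lies between two positive powers of $n$. Call an event \emph{negligible} if its probability is $o(n\F(x))$. This includes any event whose probability decays faster than all powers of $n$. Fix $0<\vep<r$ and $0<\delta<r/4$.

\subsubsection*{The incomplete cycles}
Let $l_n=\lceil\log^3n\rceil$. By Lemma~\ref{lem:occ}, outside a negligible event, $\tau$ and the next $n$ cycle lengths are at most $l_n$. The lengths have all moments, so Rosenthal's inequality shows that $\{|K_n-k_n|>n^{2/3}\}$ is negligible too. The two incomplete cycles are then contained in $[0,l_n)$ and $[n-l_n,n)$. By stationarity and Potter's bounds,
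\[
\P\Big(\sum_{t<l_n}|X_t|>\delta x\Big)\le l_n\F(\delta x/l_n)=O\big(l_n^{\alpha+2}\F(x)\big)\,.
\]
Hence $|S_n-\sum_{i=1}^{K_n}S(i)|\le2\delta x$ outside a negligible event.

\subsubsection*{The centering}
We have $|\tm(\vep x)-\tm(x)|\le x\P(|S(1)|>(\vep\wedge1)x)\,(\vep\vee1)=O(x\F(x))$. If $|K_n-k_n|\le n^{2/3}$, then \eqref{eq:mb} gives
\[
|K_n\tm(\vep x)-c_n(x)|=O\big(xn^{2/3}\F(x)^{3/4}+xn\F(x)\big)=o(x)\,.
\]

\subsubsection*{The small cycles}
For independent centered real variables $Y_i$ and $q\ge2$, the Fuk--Nagaev inequality \cite[Corollary~1.8]{N}, combined with Etemadi's maximal inequality, gives
\[
\P\Big(\max_{j\le n}\Big|\sum_{i\le j}Y_i\Big|>y\Big)\le c\,y^{-q}\sum_i\E|Y_i|^q+c\exp\Big(-\frac{y^2}{c\sum_i\E Y_i^2}\Big)\,,
\]
with $c$ depending only on $q$. Take $q>\alpha\vee2$ and $\bar S(i)=S(i)\one_{\{|S(i)|\le\vep x\}}-\tm(\vep x)$. By \eqref{eq:tail}, $\E|\bar S(i)|^q\le c(\vep x)^q\F(\vep x)$ and $\E|\bar S(i)|^2=O(v(x))$. Apply the inequality to each coordinate, separately for even and odd $i$. The exponential term is $o(n\F(x))$ by \eqref{eq:range}. Therefore
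\[
\P\Big(\max_{j\le n}\Big|\sum_{i=1}^j\bar S(i)\Big|>\delta x\Big)\le\big(c\,\delta^{-q}\vep^{q-\alpha}+o(1)\big)\,n\F(x)\,.
\]

\subsubsection*{The large cycles}
Let $I$ be the number of $1\le i\le n$ with $|S(i)|>\vep x$. By $1$-dependence and \eqref{eq:tail},
\[
\E[I(I-1)]\le c\,\big(n\F(\vep x)\big)^2+o(n\F(x))=o(n\F(x))\,.
\]
So $\{I\ge2\}$ is negligible. So is the event that such an index lies within $n^{2/3}$ of $k_n$.

\smallskip
Let $B_n$ be the union of all the exceptional events above. Off $B_n$, and for large $n$, the vector $S_n-c_n(x)$ is within $4\delta x$ of $\sum_{i=1}^{k_n}S(i)\one_{\{|S(i)|>\vep x\}}$. This sum has at most one non-zero term. Consequently
\[
\Big|g\Big(\frac{S_n-c_n(x)}x\Big)-\sum_{i=1}^{k_n}g\Big(\frac{S(i)}x\Big)\Big|\le4\delta\,\one\Big\{\max_{1\le i\le k_n}|S(i)|>rx\Big\}\qquad\text{off }B_n\,.
\]
On $B_n$ the left side is at most $1+I\le2+I(I-1)$. Its mean is therefore at most
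\[
\big(c\,\delta+c\,\delta^{-q}\vep^{q-\alpha}+o(1)\big)\,n\F(x)\,.
\]
By \eqref{eq:cycle}, $k_n\E g(S(1)/x)/(n\F(x))\to\int g\,d\nu_\alpha$. Letting $\vep\to0$ and then $\delta\to0$ proves \eqref{eq:goal}.\qed

\appendix
\section{}
The following fact about random walks was used in Section~\ref{sec:psharp}.

\begin{lemma}\label{lem:climb}
Let $A>0$ and $\limsup\Pi_n=\infty$ a.s. Put $\Pi_0=1$ and $T=\min\{n:\Pi_n\ge2\}$. For every $s>0$, the sum $D=\sum_{0\le n<T}\Pi_n^s$ has all moments.
\end{lemma}
\begin{proof}
Let $T_+=\min\{n\ge1:\Pi_n>1\}$ and $T_-=\inf\{n\ge1:\Pi_n\le1\}$. Reverse the order of $A_1,\dots,A_n$. This preserves $\Pi_n$ and turns $\{n<T_+\}$ into the event that $n$ is a weak descending ladder epoch \cite[Section~XII.2]{F}. Hence
\[
\E\sum_{n<T_+}\Pi_n^s=\sum_{i\ge0}\big(\E[\Pi_{T_-}^s;T_-<\infty]\big)^i\,.
\]
The series converges, since its ratio can equal one only if $A=1$ a.s. The number of strict ascending ladder epochs before $T$ is a renewal count on a bounded interval, so it has finite mean. At each of these epochs $\Pi_n<2$. Thus $\E D<\infty$.

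Now start the walk from any $a\in(0,2)$, and cut its path each time it has at least doubled since the previous cut. The values at the cuts below $2$ grow by factors of at least $2$. So the expected sum of $s$th powers before the walk reaches $[2,\infty)$ is at most $\kappa=2^s\,\E D/(1-2^{-s})$, uniformly in $a$. Expanding $D^j$ over ordered indices and using the Markov property gives $\E D^j\le j!\,\kappa^j$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} S. Asmussen, \emph{Applied Probability and Queues}, 2nd ed., Springer, 2003.
\bibitem{BJMW} K. Bartkiewicz, A. Jakubowski, T. Mikosch and O. Wintenberger, Stable limits for sums of dependent infinite variance random variables, \emph{Probab. Theory Related Fields} 150 (2011), 337--372.
\bibitem{BPS} B. Basrak, H. Planini\'c and P. Soulier, An invariance principle for sums and record times of regularly varying stationary sequences, \emph{Probab. Theory Related Fields} 172 (2018), 869--914.
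\bibitem{BS} B. Basrak and J. Segers, Regularly varying multivariate time series, \emph{Stochastic Process. Appl.} 119 (2009), 1055--1080.
\bibitem{BGT} N.H. Bingham, C.M. Goldie and J.L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{BMW} G. Buritic\'a, T. Mikosch and O. Wintenberger, Large deviations of $\ell^p$-blocks of regularly varying time series and applications to cluster inference, arXiv:2106.12822.
\bibitem{CRZ} B. Chen, C.-H. Rhee and B. Zwart, Sample-path large deviations for a class of heavy-tailed Markov-additive processes, \emph{Electron. J. Probab.} 29 (2024), no.~53.
\bibitem{DH} R.A. Davis and T. Hsing, Point process and partial sum convergence for weakly dependent random variables with infinite variance, \emph{Ann. Probab.} 23 (1995), 879--917.
\bibitem{F} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.
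\bibitem{FMP} J.F. Frederiksen, M. Matsui and R.S. Pedersen, Heavy tails and predictive ability testing, arXiv:2605.16866.
\bibitem{HLMS} H. Hult, F. Lindskog, T. Mikosch and G. Samorodnitsky, Functional large deviations for multivariate regularly varying random walks, \emph{Ann. Appl. Probab.} 15 (2005), 2651--2680.
\bibitem{J} A. Jakubowski, Minimal conditions in $p$-stable limit theorems II, \emph{Stochastic Process. Appl.} 68 (1997), 1--20.
\bibitem{K} W.S. Kendall, Geometric ergodicity and perfect simulation, \emph{Electron. Commun. Probab.} 9 (2004), 140--151.
\bibitem{KSW} R. Kulik, P. Soulier and O. Wintenberger, The tail empirical process of regularly varying functions of geometrically ergodic Markov chains, \emph{Stochastic Process. Appl.} 129 (2019), 4209--4238.
\bibitem{MMW} M. Matsui, T. Mikosch and O. Wintenberger, Self-normalized partial sums of heavy-tailed time series, arXiv:2303.17221.
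\bibitem{MT} S.P. Meyn and R.L. Tweedie, \emph{Markov Chains and Stochastic Stability}, Springer, 1993.
\bibitem{MW13} T. Mikosch and O. Wintenberger, Precise large deviations for dependent regularly varying sequences, \emph{Probab. Theory Related Fields} 156 (2013), 851--887.
\bibitem{MW} T. Mikosch and O. Wintenberger, The cluster index of regularly varying sequences with applications to limit theory for functions of multivariate Markov chains, \emph{Probab. Theory Related Fields} 159 (2014), 157--196; arXiv:1304.0175.
\bibitem{MW16} T. Mikosch and O. Wintenberger, A large deviations approach to limit theory for heavy-tailed time series, \emph{Probab. Theory Related Fields} 166 (2016), 233--269.
\bibitem{N} S.V. Nagaev, Large deviations of sums of independent random variables, \emph{Ann. Probab.} 7 (1979), 745--789.
\bibitem{Nu} E. Nummelin, \emph{General Irreducible Markov Chains and Non-Negative Operators}, Cambridge University Press, 1984.
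\bibitem{RZ} S.I. Resnick and D. Zeber, Clustering of Markov chain exceedances, \emph{Bernoulli} 19 (2013), 1419--1448.
\bibitem{R} E.L. Rva\v ceva, On domains of attraction of multi-dimensional distributions, \emph{Select. Transl. Math. Statist. Probab.} 2 (1962), 183--205.
\end{thebibliography}

\end{document}
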